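\documentclass[11pt]{amsproc}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest}{Question}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vnt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
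\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\diag}{diag}

\title[Separable group topologies]{Separable group topologies on unitary groups\\ of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the unitary group of a properly infinite $\sigma$-finite von Neumann algebra has automatic continuity, and that the automorphism group and the inner automorphism group of every factor are minimal topological groups. Consequently, the projective unitary group of an infinite factor with separable predual has a coarsest nontrivial separable group topology, and this is the only one if and only if the factor is full. This answers two questions of Dowerk for infinite factors. For the free group factors, we deduce from recent work on $L^2$-Betti numbers that uniqueness fails.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

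This article is about the extent to which the unitary group $\rU(M)$ of a von Neumann algebra $M$, viewed as an abstract group, determines its topology. A topological group $G$ has \textit{automatic continuity} if every homomorphism from $G$ to a separable topological group is continuous. A Hausdorff topological group is \textit{minimal} if it admits no strictly coarser Hausdorff group topology. A separable group with both properties has exactly one separable Hausdorff group topology.

A subset $W\subseteq G$ is \textit{countably syndetic} if countably many of its left translates cover $G$. Following Rosendal and Solecki \cite{RS-07}, we call $G$ \textit{$k$-Steinhaus} if $W^k$ is a neighborhood of the identity for every symmetric countably syndetic $W\subseteq G$. This property implies automatic continuity \cite[Proposition 2]{RS-07}.

The group $\rU(\ell^2(\bbN))$ is minimal by a theorem of Stojanov \cite{St-84}, and has automatic continuity by a theorem of Tsankov \cite{T-13}. For II$_1$ factors with separable predual, Dowerk and Thom \cite{DT-19} proved that the projective unitary group has a unique Polish group topology, and that its homomorphisms into separable groups with small invariant neighborhoods (SIN groups) are continuous. Chand and Robert \cite{CR-21} obtained related results for C$^*$-algebras. We know of no analogue in the literature of the theorems of Stojanov and Tsankov for factors of type II$_\infty$ or III.

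We give $\rU(M)$ the strong operator topology. The quotient topology on $\PU(M)$, the unitary group modulo its center, is also called the \textit{strong topology}. The map $\Ad$ identifies $\PU(M)$ with the group $\Inn(M)$ of inner automorphisms. So $\PU(M)$ inherits from $\Aut(M)$ a second, coarser topology, the \textit{$u$-topology} of pointwise norm convergence on the predual. One calls $M$ \textit{full} if $\Inn(M)$ is closed in $\Aut(M)$, see \cite{C-74}.

Dowerk \cite[Section 5]{D-18} observed that the two topologies differ when $M$ has separable predual and is not full. He asked whether $\rU(M)$ or $\PU(M)$ has a unique nontrivial separable group topology when $M$ is full, and whether there is a coarsest one when $M$ is merely infinite-dimensional. Here nontrivial means not indiscrete.\\

Our first two results extend the theorems of Tsankov and Stojanov.

\begin{thm}\label{thm_ac}
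The unitary group of a properly infinite $\sigma$-finite von Neumann algebra is $3024$-Steinhaus. In particular, it has automatic continuity.
\end{thm}

The second one needs no assumption on the type or the size of a factor.

\begin{thm}\label{thm_min}
Let $M$ be a von Neumann algebra without abelian direct summand, and let $G$ be a group with $\Inn(M)\leq G\leq\Aut(M)$. Every Hausdorff group topology on $G$ that makes $\Ad\colon\rU(M)\to G$ continuous contains the $u$-topology. In particular, $G$ is minimal in the $u$-topology.
\end{thm}

For example, the automorphism group of the hyperfinite II$_1$ factor is minimal. So is the unitary group of every full factor with separable predual, see Corollary \ref{cor_min}. Together the two theorems answer both of Dowerk's questions in the properly infinite case.

\begin{thm}\label{thm_main}
Let $M$ be a properly infinite von Neumann algebra with separable predual.
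\begin{itemize}
\item[(i)] The separable Hausdorff group topologies on $\PU(M)$ are exactly the group topologies that lie between the $u$-topology and the strong topology.
\item[(ii)] There is only one such topology if and only if $M$ is full.
\item[(iii)] If $M$ is a factor, then every nontrivial separable group topology on $\PU(M)$ is Hausdorff.
\item[(iv)] If $M$ is a full factor, then the strong topology is the only separable Hausdorff group topology on $\rU(M)$.
\end{itemize}
\end{thm}

Thus, if $M$ is a full factor of type II$_\infty$ or III with separable predual, then every nontrivial homomorphism from $\PU(M)$ to a Polish group is a homeomorphism onto a closed subgroup.

For II$_1$ factors the answer to the first question is negative. The obstruction is the first $L^2$-Betti number $\beta_1^{(2)}(M)$ of Connes and Shlyakhtenko \cite{CS-05}. Huang, Kudaybergenov, Sukochev and Yan \cite{HKSY-26} recently proved that $\beta_1^{(2)}(L(\bbF_n))=\infty$ for every integer $n\geq2$, so the next theorem applies to these full factors.

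\begin{thm}\label{thm_II_1}
Let $M$ be a $\mathrm{II}_1$ factor with separable predual and $\beta_1^{(2)}(M)\neq0$. Let $G$ be $\rU(M)$ or $\PU(M)$.
\begin{itemize}
\item[(i)] No separable group topology on $G$ has automatic continuity.
\item[(ii)] Uncountably many separable metrizable group topologies on $G$ contain the strong topology.
\item[(iii)] $G$ is the union of an increasing chain of $\aleph_1$ proper subgroups.
\end{itemize}
\end{thm}

The failure of automatic continuity for the strong topology on $\rU(L(\bbF_n))$ follows quickly from \cite{HKSY-26} and a theorem of Popa and Vaes \cite{PV-15}, and the hard work behind it is theirs. It shows that the SIN assumption in \cite{DT-19} cannot be dropped. By (iii), the uncountable cofinality established in \cite[Theorem 1.1]{D-18} is exactly $\aleph_1$ for the free group factors. Theorems \ref{thm_ac}, \ref{thm_min} and \ref{thm_main} do not depend on \cite{HKSY-26}. We do not settle Dowerk's second question for II$_1$ factors.\\

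In Section \ref{sec_min} we prove Theorem \ref{thm_min}, by moving a group topology to the self-adjoint part of $M$ and averaging there. Section \ref{sec_corners} contains three lemmas on the unitary groups of corners, which we apply in Section \ref{sec_proofs} to obtain Theorems \ref{thm_ac} and \ref{thm_main}. Theorem \ref{thm_II_1} is proved in Section \ref{sec_II_1}, and Section \ref{sec_open} lists the remaining questions. Each section starts with the preliminaries it needs. Our reference for von Neumann algebras is \cite{Tak}.

\section{Minimality of groups of automorphisms}\label{sec_min}

Let $M$ and $G$ be as in Theorem \ref{thm_min}. Fix a Hausdorff group topology $\cT$ on $G$ for which $\Ad\colon\rU(M)\to G$ is continuous. In this section a \textit{neighborhood} is a $\cT$-neighborhood of $\id$. For a neighborhood $V$ we put
$$L(V)\coloneqq\{x\in M_{\sa}\mid \Ad(e^{itx})\in V\mbox{ for all }t\in[-1,1]\},$$
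where $M_{\sa}$ is the self-adjoint part of $M$. Note that $tL(V)\subseteq L(V)$ for $|t|\leq1$, and that $\alpha(L(V))=L(\alpha V\alpha^{-1})$ for $\alpha\in G$. We use the Lie product formula in its quantitative form
\begin{equation}\label{eq_Lie}
\norm{e^{i(x+y)}-(e^{ix/n}e^{iy/n})^n}\leq\frac{\norm{x}\norm{y}}{n}\qquad(x,y\in M_{\sa}).
\end{equation}

\begin{lem}\label{lem_L}
Let $V$ be a neighborhood.
\begin{itemize}
\item[(i)] There are a normal state $\psi$ and $\varepsilon>0$ such that $L(V)$ contains every $x\in M_{\sa}$ with $\psi(x^2)\leq\varepsilon$.
\item[(ii)] For $m\in\bbN$ and $r>0$ there is a neighborhood $V'$ such that $x_1+\ldots+x_m\in L(V)$ whenever $x_j\in L(V')$ and $\norm{x_j}\leq r$ for all $j$.
\item[(iii)] For $x\in M_{\sa}$ there is a neighborhood $V'$ such that $\alpha(x)-x\in L(V)$ for all $\alpha\in V'$.
\end{itemize}
\end{lem}

\begin{proof}
The sets $\{u\in\rU(M)\mid\psi(|u-1|^2)\leq\varepsilon\}$ form a basis of strong neighborhoods of $1$, and $|e^{itx}-1|^2\leq x^2$ for $|t|\leq1$. This gives (i).

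For (ii) it suffices, by induction, to treat $m=2$. Choose a neighborhood $V_1$ with $V_1^2\subseteq V$. Next choose $n$ such that $\Ad(u)\in V_1$ whenever $\norm{u-1}\leq r^2/n$. By \eqref{eq_Lie}, any $V'$ with $(V')^{2n}\subseteq V_1$ has the required property.

For (iii) take $V_1$ and $n$ as above, with $r\geq\norm{x}$, and put $\gamma_t\coloneqq\Ad(e^{itx/n})$. Then
$$\Ad\big((e^{it\alpha(x)/n}e^{-itx/n})^n\big)=(\alpha\gamma_t\alpha^{-1}\gamma_t^{-1})^n.$$
The right-hand side is continuous in $(\alpha,t)$ and equals $\id$ when $\alpha=\id$. By compactness of $[-1,1]$, it lies in $V_1$ for all $|t|\leq1$ and all $\alpha$ in some neighborhood $V'$. Now apply \eqref{eq_Lie}.
\end{proof}

The sets $L(V)$ need not be convex. However, Lemma \ref{lem_L}(ii) lets us take averages of any length that is fixed in advance, and this is enough for an argument of Banach--Saks type.

\begin{lem}\label{lem_central}
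Let $r>0$, and suppose that $x$ lies in the weak$^*$ closure of $\{y\in L(V)\mid\norm{y}\leq r\}$ for every neighborhood $V$. Then $x$ is central.
\end{lem}

\begin{proof}
Fix a neighborhood $V$. Use Lemma \ref{lem_L} to choose, in this order:
\begin{itemize}
\item $V'$ such that the sum of two elements of $L(V')$ of norm at most $2r$ lies in $L(V)$;
\item $\psi$ and $\varepsilon$ such that $L(V')$ contains every $y\in M_{\sa}$ with $\psi(y^2)\leq\varepsilon$;
\item an integer $m\geq(4r^2+1)/\varepsilon$;
\item $V''$ such that the sum of $m$ elements of $L(V'')$ of norm at most $r$ lies in $L(V')$.
\end{itemize}
By hypothesis we can successively pick $x_1,\ldots,x_m\in L(V'')$ of norm at most $r$ such that
$$|\psi((x-x_j)(x-x_l))|\leq1/m\qquad(j\neq l).$$
Put $y\coloneqq\frac1m\sum_jx_j$. Then $y\in L(V')$, since $x_j/m\in L(V'')$. Moreover $\psi((x-y)^2)\leq(4r^2+1)/m\leq\varepsilon$, so $x-y\in L(V')$. Hence $x\in L(V)$.

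As $V$ was arbitrary and $\cT$ is Hausdorff, $\Ad(e^{itx})=\id$ for $|t|\leq1$. So $x$ is central.
\end{proof}

\begin{lem}\label{lem_joint}
Let $(\alpha_i)_{i\in I}$ be a net in $G$ with $\alpha_i\to\id$ in $\cT$, and let $(x_i)_{i\in I}$ be a bounded net in $M$ with $x_i\to x$ in the strong$^*$ topology. Then $\alpha_i(x_i)\to x$ in the weak$^*$ topology.
\end{lem}

\begin{proof}
Let $\mathcal{C}$ be the C$^*$-algebra of bounded strong$^*$ convergent nets in $M$ indexed by $I$. It contains $M$ as the constant nets. Let $\Lambda\colon\mathcal{C}\to M$ be the limit map. Fix an ultrafilter $\omega$ on $I$ containing all tails, and define a unital completely positive map $\Phi\colon\mathcal{C}\to M$ by the weak$^*$ limit $\Phi((x_i))\coloneqq\lim_\omega\alpha_i(x_i)$. Since $\omega$ is arbitrary, it suffices to show that $D\coloneqq\Phi-\Lambda$ vanishes.

Let $(x_i)\in\mathcal{C}$ be self-adjoint with limit $x$, and write
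$$\alpha_i(x_i)-x=\alpha_i(x_i-x)+(\alpha_i(x)-x).$$
Both summands eventually lie in any given $L(V)$. For the first this follows from Lemma \ref{lem_L}(i) and the identity $\alpha(L(V'))=L(\alpha V'\alpha^{-1})$, and for the second from Lemma \ref{lem_L}(iii). By Lemma \ref{lem_L}(ii) the same holds for their sum. Lemma \ref{lem_central} now shows that $D$ takes values in the center of $M$.

Since $M$ has no abelian direct summand, it contains a projection $e$ such that $e$ and $1-e$ both have central support $1$. The central element $z\coloneqq D(e)$ satisfies $0\leq e+z\leq1$. Thus $(1-e)z\geq0$ and $ez\leq0$, which forces $z=0$. So $\Phi(e)=e$, and $e$ lies in the multiplicative domain of $\Phi$. For $a\in\mathcal{C}$ it follows that $eD(a)=D(ea)$ is central. This element is annihilated by $1-e$, so it is zero. Since $D(a)$ is central, we conclude that $D(a)=0$.
\end{proof}

It remains to pass from weak convergence to norm convergence in the predual. We do this by averaging once more.

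\begin{proof}[Proof of Theorem \ref{thm_min}]
Suppose that $\cT$ does not contain the $u$-topology. Then there are a normal state $\varphi$, a number $c>0$, a net $\alpha_i\to\id$ in $\cT$ and self-adjoint contractions $b_i$ with
$$\varphi(\alpha_i(b_i))-\varphi(b_i)\geq4c.$$
We may assume that $b_i\to b$ in the weak$^*$ topology. The self-adjoint contractions $a_i\coloneqq(b_i-b)/2$ then tend to $0$ in the weak$^*$ topology. By Lemma \ref{lem_joint} we have $\varphi(\alpha_i(b))\to\varphi(b)$, so eventually $\varphi(\alpha_i(a_i))>c$.

Lemma \ref{lem_joint} also yields an open neighborhood $V$, a normal state $\psi$ and $m\in\bbN$ such that
\begin{equation}\label{eq_equi}
\varphi(\beta(x))\leq c\quad\mbox{for all }\beta\in V\mbox{ and all self-adjoint contractions }x\mbox{ with }\psi(x^2)\leq2/m.
\end{equation}
Starting from $\beta_0\coloneqq\id$, we construct $\beta_j\in V$ and self-adjoint contractions $x_j$, for $j=1,\ldots,m$, such that
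$$\varphi(\beta_j(x_l))>c\quad(l\leq j),\qquad|\psi(x_lx_j)|\leq1/m\quad(l<j).$$
At step $j$ put $\beta_j\coloneqq\alpha_i\beta_{j-1}$ and $x_j\coloneqq\beta_{j-1}^{-1}(a_i)$, with $i$ sufficiently large. Then $\beta_j\in V$ because $V$ is open, and $\varphi(\beta_j(x_j))=\varphi(\alpha_i(a_i))>c$. The inequalities $\varphi(\beta_j(x_l))>c$ for $l<j$ persist by Lemma \ref{lem_joint}. Finally $|\psi(x_lx_j)|\leq1/m$ for $l<j$, because $a_i\to0$ in the weak$^*$ topology.

The average $x\coloneqq\frac1m\sum_jx_j$ satisfies $\psi(x^2)\leq2/m$ and $\varphi(\beta_m(x))>c$. This contradicts \eqref{eq_equi}, and proves the first assertion. The second one follows because $\Ad$ is continuous for the $u$-topology, and hence for every coarser topology.
\end{proof}

\begin{cor}\label{cor_min}
Let $M$ have separable predual and no abelian direct summand. The following are equivalent.
\begin{itemize}
\item[(i)] $M$ is full.
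\item[(ii)] The strong topology and the $u$-topology agree on $\PU(M)$.
\item[(iii)] $\PU(M)$ is minimal in the strong topology.
\end{itemize}
If $M$ is a full factor, then $\rU(M)$ is minimal as well.
\end{cor}

\begin{proof}
The equivalence of (i) and (ii) is well known, see \cite{C-74}. Indeed, $\PU(M)$ and $\Aut(M)$ are Polish, a subgroup of a Polish group is Polish exactly when it is closed, and a continuous bijective homomorphism of Polish groups is open. Theorem \ref{thm_min} shows that (ii) and (iii) are equivalent.

Let $M$ be a full factor and let $\mathcal{S}$ be a Hausdorff group topology on $\rU(M)$ contained in the strong topology. The circle of scalars is compact, so it is $\mathcal{S}$-closed and $\mathcal{S}$ induces its usual topology. By (iii), the quotient of $\mathcal{S}$ is the strong topology on $\PU(M)$. So if $u_i\to1$ in $\mathcal{S}$, then $\lambda_iu_i\to1$ strongly for suitable scalars $\lambda_i$ of modulus one. It follows that $\lambda_i\to1$ in $\mathcal{S}$, hence in $\bbC$. Therefore $u_i\to1$ strongly.
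\end{proof}

\section{Products of corner subgroups}\label{sec_corners}

In this section $M$ is an arbitrary von Neumann algebra. As in \cite{D-18}, for a projection $p\in M$ we write
$$G(p)\coloneqq\rU(pMp)\oplus(1-p).$$
The first lemma is a variant of \cite[Lemmas 4.1 and 4.4]{D-18} that needs no comparison between the projections. Its proof is an operator version of elimination by Givens rotations.

\begin{lem}\label{lem_Givens}
Let $p_1,p_2,p_3\in M$ be mutually orthogonal projections with sum $p$. Then
$$G(p)=\big(G(p_1+p_2)\,G(p_1+p_3)\,G(p_2+p_3)\big)^3.$$
\end{lem}

\begin{proof}
We may assume that $p=1$ and $p_1\neq0$. Every unitary is the cube of a unitary $u$ with $\operatorname{Re}u\geq1/2$, and then $a\coloneqq p_1up_1$ is invertible in $p_1Mp_1$. So it suffices to show that $u\in G(p_1+p_2)G(p_1+p_3)G(p_2+p_3)$ whenever $a$ is invertible.

Put $t\coloneqq p_2up_1a^{-1}\in p_2Mp_1$ and $T\coloneqq1+t-t^*$. Then $T$ is invertible, and $T^*T=1+t^*t+tt^*$ commutes with each $p_j$. The unitary $w\coloneqq T|T|^{-1}$ lies in $G(p_1+p_2)$. Since $(p_1+p_2)up_1=Ta$, we get
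$$(p_1+p_2)w^*up_1=|T|a,$$
which is an invertible element of $p_1Mp_1$. In particular $p_2w^*up_1=0$.

Repeat this step for $w^*u$, with $p_3$ in place of $p_2$. We obtain $w'\in G(p_1+p_3)$ such that, for $v\coloneqq(ww')^*u$, the element $vp_1$ belongs to $p_1Mp_1$ and is invertible there. Hence $v$ commutes with $p_1$, so $v\in G(p_1)G(p_2+p_3)$. Thus $u=ww'v$ has the required form.
\end{proof}

The second lemma deals with corners in oblique position.

\begin{lem}\label{lem_oblique}
Let $q_1,q_2,q_3\in M$ be projections. Suppose that there are $d_1,d_2,d_3\in M$ with $d_1+d_2+d_3=1$ and $q_jd_a=d_a$ whenever $j\neq a$. Then $G(q_1)G(q_2)G(q_3)$ is a neighborhood of $1$ in $\rU(M)$ for the norm topology.
\end{lem}

\begin{proof}
For $a,b\in\{1,2,3\}$ choose $j(a,b)=j(b,a)\in\{1,2,3\}\setminus\{a,b\}$, and put
$$E_j(x)\coloneqq\sum_{j(a,b)=j}d_axd_b^*.$$
Then $E_j$ is a bounded real-linear map from $M_{\sa}$ to $(q_jMq_j)_{\sa}$, and $E_1+E_2+E_3=\id$. The map
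$$x\mapsto-i\log\big(e^{iE_1(x)}e^{iE_2(x)}e^{iE_3(x)}\big)$$
is defined and smooth near $0$ in the real Banach space $M_{\sa}$, and takes values in $M_{\sa}$. It fixes $0$, and its derivative there is the identity. By the inverse function theorem its image is a neighborhood of $0$. Since $e^{iE_j(x)}\in G(q_j)$, the lemma follows.
\end{proof}

The third lemma is a form of the noncommutative Egorov theorem, which goes back to Sait\^o \cite{Sa-67}. We include a short proof of the version we need.

\begin{lem}\label{lem_Egorov}
Let $M$ be $\sigma$-finite, let $p_1,p_2,p_3\in M$ be projections with sum $1$, and let $u_n\to1$ strongly in $\rU(M)$. After passing to a subsequence of $(u_n)$, there are projections $q_k\in M$ which decrease to $0$, commute with $p_1,p_2,p_3$, and satisfy
$$\lim_{n\to\infty}\ \inf_{v\in G(q_k)}\norm{u_n-v}=0\qquad\mbox{for every }k.$$
\end{lem}

\begin{proof}
Represent $M$ with a separating unit vector $\xi$, so that $M'\xi$ is dense. Put
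$$h_n\coloneqq\sum_{a=1}^3p_a(u_n-1)^*(u_n-1)p_a.$$
Passing to a subsequence, we may assume that $\langle h_n\xi,\xi\rangle\leq4^{-n}$ for $n\geq1$. Let $S_m\coloneqq1+\sum_{n=1}^m2^nh_n$. The operators $S_m^{-1}$ decrease to a positive element $R\in M$ that commutes with each $p_a$.

The operator $R$ is injective. Indeed, if $R\eta=0$ and $y\in M'$, then
$$|\langle\eta,y\xi\rangle|^2\leq\langle S_m^{-1}\eta,\eta\rangle\langle S_my\xi,y\xi\rangle\leq2\norm{y}^2\langle S_m^{-1}\eta,\eta\rangle\longrightarrow0.$$
So the spectral projections $q_k\coloneqq1_{[0,1/k)}(R)$ decrease to $0$.

Fix $k$ and write $q=q_k$. From $R\leq S_n^{-1}$ we get $R^{1/2}S_nR^{1/2}\leq1$, and hence $(1-q)h_n(1-q)\leq k2^{-n}$. Therefore
$$\norm{(1-q)(u_n-1)}=\norm{(u_n-1)(1-q)}\leq3(k2^{-n})^{1/2}.$$
It follows that $x_n\coloneqq qu_nq+(1-q)$ satisfies $\norm{x_n-u_n}\to0$. For large $n$ the element $x_n$ is invertible, and $v_n\coloneqq x_n|x_n|^{-1}\in G(q)$ satisfies $\norm{v_n-u_n}\to0$.
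\end{proof}

\section{The proofs of Theorem \ref{thm_ac} and Theorem \ref{thm_main}}\label{sec_proofs}

In this section $M$ is properly infinite, and $\sim$ denotes Murray--von Neumann equivalence. Recall that every projection equivalent to $1$ is the sum of a sequence of orthogonal projections equivalent to $1$. Every decomposition $1=\sum_{n\in\bbN}e_n$ with $e_n\sim1$ gives an identification
\begin{equation}\label{eq_tensor}
M=P\vnt\rB(\ell^2(\bbN))
\end{equation}
in which the $e_n$ are the diagonal matrix units. Given such an identification, we put $e_A\coloneqq\sum_{n\in A}e_n$ for $A\subseteq\bbN$, and we regard permutations of $\bbN$ as unitaries in $M$. Note that $e_A\sim1$ when $A$ is infinite.

Every infinite set contains an uncountable \textit{almost disjoint family}, that is, a family of infinite subsets with finite pairwise intersections.

\subsection{The Steinhaus property}

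Fix a symmetric countably syndetic set $W\subseteq\rU(M)$, say $\rU(M)=\bigcup_{n\in\bbN}g_nW$. By the pigeonhole principle, every uncountable subset of $\rU(M)$ contains distinct elements $g,h$ with $g^{-1}h\in W^2$.

The next two lemmas follow a pattern that goes back to Dixon, Neumann and Thomas \cite{DNT-86} for the symmetric group. For unitary groups, compare \cite{RR-07}, \cite{T-13} and \cite[Section 3]{D-18}.

\begin{lem}\label{lem_one}
For every identification \eqref{eq_tensor} there is an infinite set $A\subseteq\bbN$ with infinite complement such that $G(e_A)\subseteq W^{24}$.
\end{lem}

\begin{proof}
Partition $\bbN$ into infinite sets $B_n$, $n\in\bbN$. We claim that for some $n$, every $v\in G(e_{B_n})$ satisfies $ve_{B_n}=we_{B_n}$ for some $w\in g_nW$. Otherwise choose a counterexample $v_n$ for each $n$. Then the unitary $\sum_nv_ne_{B_n}$ lies in none of the sets $g_nW$, which is absurd.

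Fix such an $n$, and put $B\coloneqq B_n$ and $p\coloneqq e_B$. Given $v\in G(p)$, choose $w_0,w_1\in g_nW$ with $w_0p=p$ and $w_1p=vp$. Then $w\coloneqq w_0^{-1}w_1\in W^2$ satisfies $wp=vp$, and hence
\begin{equation}\label{eq_conj}
vgv^{-1}=wgw^{-1}\qquad\mbox{for all }g\in G(p).
\end{equation}

Call a symmetry $1-2f$ \textit{balanced} if $f\leq p$ and $f\sim p-f\sim1$. Any two balanced symmetries are conjugate in $G(p)$. Let $(D_t)$ be an uncountable almost disjoint family in $B$. For some $s\neq t$ we have
$$1-2e_{D_s\triangle D_t}=(1-2e_{D_s})(1-2e_{D_t})\in W^2.$$
This symmetry is balanced, because $D_s\triangle D_t$ is infinite and has infinite complement in $B$. By \eqref{eq_conj}, all balanced symmetries lie in $W^6$.

We finish with the device of Halmos and Kakutani \cite{HK-58}. Partition $B$ into infinite sets $A_j$, $j\in\bbZ$, put $A\coloneqq A_0$, and identify $pMp$ with $e_AMe_A\vnt\rB(\ell^2(\bbZ))$. For $u\in\rU(e_AMe_A)$ we have, with the entry at position $0$ underlined,
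$$\diag(\ldots,1,\underline{u},1,1,\ldots)=\diag(\ldots,1,\underline{u},u^*,u,u^*,\ldots)\cdot\diag(\ldots,1,\underline{1},u,u^*,u,\ldots).$$
After pairing neighboring positions, each factor on the right has the form
$$\begin{pmatrix}v&0\\0&v^*\end{pmatrix}=\begin{pmatrix}0&v\\v^*&0\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
with respect to a splitting of $p$ into two projections equivalent to $1$. The last two matrices are conjugate to $\diag(1,-1)$, so they define balanced symmetries. Thus every element of $G(e_A)$ is a product of four balanced symmetries.
\end{proof}

\begin{lem}\label{lem_tail}
For every identification \eqref{eq_tensor} there is a cofinite set $B\subseteq\bbN$ such that $G(e_B)\subseteq W^{252}$.
\end{lem}

\begin{proof}
Let $A$ be as in Lemma \ref{lem_one} and put $C_1\coloneqq\bbN\setminus A$. Let $D\subseteq A$ be infinite, and let $(D_t)$ be an uncountable almost disjoint family in $D$. For each $t$ choose an involution $\sigma_t$ of $\bbN$ that exchanges $C_1$ with $D_t$ and fixes all other points. For some $s\neq t$ we have $\sigma\coloneqq\sigma_s\sigma_t\in W^2$. The set $C\coloneqq\sigma(C_1)=\sigma_s(D_t)$ is contained in $D$ up to finitely many points, and
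$$G(1-e_C)=\sigma G(e_A)\sigma^{-1}\subseteq W^{28}.$$

Apply this to two disjoint infinite subsets $D$ of $A$, and call the resulting sets $C_2$ and $C_3$. Then $C_1,C_2,C_3$ have finite pairwise intersections, and $G(1-e_{C_j})\subseteq W^{28}$ for $j=1,2,3$. Let $B$ be the complement of the union of these intersections. Choose a partition $B=B_1\cup B_2\cup B_3$ with $B\cap C_j\subseteq B_j$. Then $e_B-e_{B_j}\leq1-e_{C_j}$, so Lemma \ref{lem_Givens} gives $G(e_B)\subseteq(W^{28})^9=W^{252}$.
\end{proof}

We now exploit the freedom in the choice of \eqref{eq_tensor}. Three choices in general position already capture a norm neighborhood of the identity.

\begin{prop}\label{prop_norm}
The set $W^{756}$ is a neighborhood of $1$ in $\rU(M)$ for the norm topology.
\end{prop}

\begin{proof}
Write $M=P\vnt\rB(L^2[0,1])$. For $j=1,2,3$ the functions $t\mapsto e^{i(2\pi n+j)t}$, $n\in\bbZ$, form an orthonormal basis of $L^2[0,1]$. Apply Lemma \ref{lem_tail} to each of these bases. We obtain subspaces $K_j$, spanned by finitely many vectors of the $j$-th basis, such that $G(q_j)\subseteq W^{252}$. Here $q_j$ is the tensor product of $1\in P$ with the projection onto $K_j^{\bot}$.

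Exponentials with distinct frequencies are linearly independent, so the sum $K_1+K_2+K_3$ is direct. For $a=1,2$ choose $b_a\in\rB(L^2[0,1])$ that is the identity on $K_a$ and vanishes on the other two subspaces. Put $b_3\coloneqq1-b_1-b_2$. Then $b_aK_j=0$ whenever $j\neq a$, so the elements $d_a\coloneqq1\otimes b_a^*$ satisfy the hypothesis of Lemma \ref{lem_oblique}. Hence $G(q_1)G(q_2)G(q_3)\subseteq W^{756}$ is a norm neighborhood of $1$.
\end{proof}

\begin{lem}\label{lem_decreasing}
Let $p\sim1$, and let $r_1\geq r_2\geq\ldots$ be subprojections of $1-p$ that decrease to $0$. Then $G(r_k)\subseteq W^{252}$ for all large $k$.
\end{lem}

\begin{proof}
Put $r_0\coloneqq1-p$ and write $p=\sum_{n\geq0}f_n$ with $f_n\sim1$. The projections $e_n\coloneqq f_n+r_n-r_{n+1}$ have sum $1$. Each of them dominates a projection equivalent to $1$, so $e_n\sim1$. Since $r_k\leq\sum_{n\geq k}e_n$, Lemma \ref{lem_tail} applies.
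\end{proof}

Tsankov passes from the norm topology to the strong topology by means of the topometric methods of \cite{BBM-13}. For a general von Neumann algebra, Lemma \ref{lem_Egorov} takes their place.

\begin{proof}[Proof of Theorem \ref{thm_ac}]
Suppose that $W^{3024}$ is not a strong neighborhood of $1$. As $M$ is $\sigma$-finite, $\rU(M)$ is metrizable. So there is a sequence $u_n\to1$ with $u_n\notin W^{3024}$ for all $n$. Write $1=p_1+p_2+p_3$ with $p_a\sim1$. Pass to a subsequence and choose projections $q_k$ as in Lemma \ref{lem_Egorov}.

By Lemma \ref{lem_decreasing} there is $k$ such that $G(q_k(1-p_a))\subseteq W^{252}$ for $a=1,2,3$. Lemma \ref{lem_Givens}, applied to $q_k=\sum_aq_kp_a$, gives $G(q_k)\subseteq W^{2268}$. The norm distance from $u_n$ to $G(q_k)$ tends to $0$. So for large $n$, Proposition \ref{prop_norm} yields
$$u_n\in W^{756}\,G(q_k)\subseteq W^{3024},$$
a contradiction.
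\end{proof}

\begin{rem}
Proposition \ref{prop_norm} does not use $\sigma$-finiteness. Hence the unitary group of every properly infinite von Neumann algebra has automatic continuity for the norm topology.
\end{rem}

\subsection{Uniqueness of the topology}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\cT$ be a separable group topology on $\PU(M)$. By Theorem \ref{thm_ac} the quotient map $\rU(M)\to(\PU(M),\cT)$ is continuous, so $\cT$ is contained in the strong topology. If $\cT$ is Hausdorff, then it contains the $u$-topology by Theorem \ref{thm_min}. Conversely, every topology between these two is separable and Hausdorff. This proves (i). Statement (ii) follows from (i) and Corollary \ref{cor_min}, and (iv) follows from Theorem \ref{thm_ac} and Corollary \ref{cor_min}.

For (iii), let $N\subseteq\rU(M)$ be the preimage of the $\cT$-closure of the identity. It is a strongly closed normal subgroup. By Kadison's results \cite{K-52}, a noncentral norm closed normal subgroup of $\rU(M)$ is the whole group if $M$ is of type III, and contains $G(p)$ for every finite projection $p$ if $M$ is of type I$_\infty$ or II$_\infty$. In the latter cases the union of these groups $G(p)$ is strongly dense. Hence $N$ is either the center or all of $\rU(M)$, which means that $\cT$ is Hausdorff or trivial.
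\end{proof}

\begin{rem}
For $M$ as in Theorem \ref{thm_main}, the same argument shows that the $u$-topology is the coarsest separable Hausdorff group topology on every group between $\Inn(M)$ and $\Aut(M)$. In particular, it is the only Polish group topology on $\Aut(M)$.
\end{rem}

\section{Discontinuous homomorphisms for type II$_1$ factors}\label{sec_II_1}

Let $M$ be a II$_1$ factor with separable predual. Let $\cE$ be the algebra of operators affiliated with $M\vnt M^{\op}$, and let $\tau$ be the normalized trace of $M\vnt M^{\op}$. With the measure topology, $\cE$ is a Polish topological algebra. It is an $M$-bimodule via $x\cdot\xi\cdot y\coloneqq(x\otimes y^{\op})\xi$.

A \textit{derivation} is a linear map $\delta\colon M\to\cE$ with $\delta(xy)=x\cdot\delta(y)+\delta(x)\cdot y$. It is \textit{inner} if there is $\xi\in\cE$ with $\delta(x)=x\cdot\xi-\xi\cdot x$ for all $x$. We use the following known results.
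\begin{itemize}
\item[(A)] The ring $\cE$ is injective as a left module over itself, and each of its left ideals contains the right supports of its elements \cite[Section 3]{Th-08}.
\item[(B)] The number $\beta_1^{(2)}(M)$ is the dimension over $\cE$ of the module of derivations modulo inner derivations \cite[Sections 3 and 4]{Th-08}. So if it is nonzero, there is a derivation that is not inner.
\item[(C)] Every derivation that is continuous from the norm topology to the measure topology is inner \cite{PV-15}.
\end{itemize}

It is shown in \cite{HKSY-26} that a single non-inner derivation forces $\beta_1^{(2)}(M)=\infty$. We need a stronger conclusion of the same kind.

\begin{prop}\label{prop_der}
Suppose that $M$ has a non-inner derivation. Then there are nonzero derivations $\delta_\gamma$, $\gamma<\omega_1$, such that for each $x\in M$ we have $\delta_\gamma(x)=0$ for all but countably many $\gamma$.
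\end{prop}

\begin{proof}
Let $\Omega$ be the left $\cE$-module with generators $dx$, $x\in M$, and relations
$$d(x+\lambda y)=dx+\lambda\,dy,\qquad d(xy)=(x\otimes1)\,dy+(1\otimes y^{\op})\,dx\qquad(x,y\in M,\ \lambda\in\bbC).$$
Derivations correspond to module maps $\Omega\to\cE$. By Zorn's lemma there is a maximal set of pairs $(x_i,q_i)$, $i\in I$, with $x_i\in M$ and $q_i\in\cE$ a nonzero projection, such that the map
$$\bigoplus_{i\in I}\cE q_i\to\Omega,\qquad(T_i)\mapsto\sum_iT_i\,dx_i,$$
is injective. Let $\Omega_0$ be its image. By (A), the $i$-th coordinate map $\Omega_0\to\cE$ extends to $\Omega$. This gives a nonzero derivation $\delta_i$.

We claim that for $x\in M$ and $k\geq1$ there is a projection $q$ with
\begin{equation}\label{eq_q}
\tau(q)>1-1/k\qquad\mbox{and}\qquad q\,dx\in\Omega_0.
\end{equation}
Consider the left ideal $J\coloneqq\{T\in\cE\mid T\,dx\in\Omega_0\}$. By (A), its projections form an upward directed set, whose supremum $p$ satisfies $J\subseteq\cE p$. If $p\neq1$, then we could add the pair $(x,1-p)$ to our maximal set. So $p=1$, which proves the claim.

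For fixed $x$, choose one such $q$ for each $k$. The elements $q\,dx$ involve only countably many coordinates, and $\delta_i(x)=0$ for every other $i\in I$. Thus it remains to show that $I$ is uncountable.

Suppose that $I$ is countable, and let $\delta$ be any derivation. By \eqref{eq_q}, we have $\delta(x)=\zeta$ if and only if for each $k$ there are a projection $q$ with $\tau(q)>1-1/k$, a finite set $F\subseteq I$ and elements $T_i\in\cE$, $i\in F$, such that
$$q\,dx=\sum_{i\in F}T_i\,dx_i\qquad\mbox{and}\qquad q\zeta=\sum_{i\in F}T_i\,\delta(x_i).$$
Give $M$ the standard Borel structure that it inherits from $L^2(M)$. The first equation says that a certain element of the free left $\cE$-module on the set $M$ is a finite combination of the defining relations of $\Omega$. Such a combination is specified by finitely many parameters from $M$, $\bbC$ and $\cE$. Equality of two finite formal sums is a Borel condition on their terms. So the graph of $\delta$ is analytic, and $\delta$ is Borel by \cite[Theorem 14.12]{Kec}.

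The restriction of $\delta$ to a norm separable closed subspace of $M$ is therefore a Borel homomorphism between Polish groups. It is continuous by \cite[Theorem 9.10]{Kec}. Since norm continuity can be tested on sequences, $\delta$ is norm continuous, and so it is inner by (C). This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_II_1}]
The group $G$ acts continuously on the additive group of $\cE$ by $\xi\mapsto u\cdot\xi\cdot u^*$, so $H\coloneqq\cE\rtimes G$ is a Polish group. For a derivation $\delta$ put $c_\delta(u)\coloneqq\delta(u)\cdot u^*$. This does not change when $u$ is multiplied by a scalar, and
$$c_\delta(uv)=c_\delta(u)+u\cdot c_\delta(v)\cdot u^*.$$
Hence $\pi_\delta(u)\coloneqq(c_\delta(u),u)$ defines a homomorphism $\pi_\delta\colon G\to H$. As the unitaries span $M$, we have $\pi_\delta\neq\pi_0$ whenever $\delta\neq0$. By (B) we may fix derivations $\delta_\gamma$ as in Proposition \ref{prop_der}.

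(i) Let $\cT$ be a separable group topology on $G$, and let $S$ be a countable dense set. For some $\gamma$ the homomorphisms $\pi_{\delta_\gamma}$ and $\pi_0$ agree on $S$. Since they are different and $H$ is Hausdorff, they cannot both be $\cT$-continuous.

(ii) Each $\pi_\delta$ induces a separable metrizable group topology on $G$ that contains the strong topology. Suppose that only countably many topologies arise in this way. Then their supremum is a second countable group topology that makes every $\pi_\delta$ continuous. This contradicts the proof of (i).

(iii) The subgroups $G_\gamma\coloneqq\{u\in G\mid c_{\delta_\beta}(u)=0\mbox{ for all }\beta\geq\gamma\}$, $\gamma<\omega_1$, are proper and increase to $G$.
\end{proof}

\section{Some questions on type II$_1$ factors}\label{sec_open}

The factors $L(\bbF_2)$ and $L(\bbF_2)\vnt\rB(\ell^2(\bbN))$ are both full. By Theorems \ref{thm_II_1} and \ref{thm_main}, the projective unitary group of the first has uncountably many separable Hausdorff group topologies, while that of the second has only one.

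Let $M$ be a II$_1$ factor with separable predual. If $M$ is full and $\PU(M)$ has automatic continuity, then Corollary \ref{cor_min} shows that its separable Hausdorff group topology is unique.

\begin{quest}
Is there a full II$_1$ factor with separable predual whose projective unitary group has automatic continuity? Is $\beta_1^{(2)}(M)$ the only obstruction?
\end{quest}

By Theorem \ref{thm_min}, the $u$-topology is the only candidate for a coarsest separable Hausdorff group topology on $\PU(M)$. So for factors, the following is what remains of Dowerk's second question.

\begin{quest}
Does every separable Hausdorff group topology on the projective unitary group of a II$_1$ factor with separable predual contain the $u$-topology?
\end{quest}

\end{document}
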